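# A short proof of the obstacle problem and critical field theorems for the three-dimensional vortex density model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldo, Jerrard, Orlandi and Soner showed that the magnetic field in the three-dimensional vortex density model of superconductivity solves a nonlocal obstacle problem, and they deduced a criterion for the first critical field. We prove both theorems from one approximation lemma, one completion of squares and the Hilbert space projection theorem. The proof needs only a continuous boundary. The same argument gives their companion theorem for Bose–Einstein condensates.

## 1. Statements and previous work

We identify 1-forms and 2-forms on $\mathbb R^3$ with vector fields, so that $d$ on 1-forms and $d^*$ on 2-forms both become curl. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^3)$, with a subscript $\Omega$ for those of $L^2(\Omega)$. The space $\dot H^1\subset L^6$ is the completion of $C_c^\infty(\mathbb R^3;\mathbb R^3)$ in the norm $\|\nabla a\|$, and $H^1=H^1(\mathbb R^3;\mathbb R^3)$.

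Let $\Omega\subset\mathbb R^3$ be a bounded open set with *continuous boundary*: near each boundary point it is the region on one side of the graph of a continuous function. Let $A_{ex}\in L^2_{loc}(\mathbb R^3)$. The total vorticity of $v\in L^2(\Omega)$ is

$$
V(v)=|\operatorname{curl}v|(\Omega)=\sup\{(v,\operatorname{curl}\phi)_\Omega:\ \phi\in C_c^\infty(\Omega),\ |\phi|\le1\}\in[0,\infty]. \tag{1}
$$

A pair $(v,A)$ is *admissible* if $v\in L^2(\Omega)$ and $A\in A_{ex}+\dot H^1$. Its induced field and its energy are

$$
B_A=\operatorname{curl}(A-A_{ex}),\qquad
\mathcal F(v,A)=\tfrac12V(v)+\tfrac12\|v-A\|_\Omega^2+\tfrac12\|B_A\|^2 .
$$

Following [3], define

$$
\begin{aligned}
\mathcal E(B)&=\tfrac12\|B\|^2+\tfrac12\|\operatorname{curl}B+A_{ex}\|_\Omega^2,\\
\|B\|_*&=\sup\{(B,\operatorname{curl}\alpha):\ \alpha\in H^1,\ V(\alpha)\le1\},\\
X&=\{B\in H^1\cap\operatorname{curl}\dot H^1:\ \operatorname{supp}\operatorname{curl}B\subset\overline\Omega\},\\
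\mathcal C&=\{B\in X:\ \|B\|_*\le\tfrac12\},\\
\mathcal C'&=\{B\in H^1\cap\operatorname{curl}\dot H^1:\ (B,\operatorname{curl}\alpha)=0\text{ whenever }\alpha\in H^1,\ V(\alpha)=0\}.
\end{aligned}
$$

Rescaling $\alpha$ shows that $\mathcal C\subset\mathcal C'$. Taking $\alpha$ supported outside $\overline\Omega$ shows that $\mathcal C'\subset X$.

**Theorem 1 (obstacle problem).** *The functional $\mathcal E$ has a unique minimizer $B_0$ in $\mathcal C$, and $\mathcal F$ attains its minimum. For an admissible pair $(v,A)$ the following are equivalent.*

- **(a)** *$(v,A)$ minimizes $\mathcal F$.*
- **(b)** *$B_A\in\mathcal C$, $\ \operatorname{curl}B_A=\mathbf 1_\Omega(v-A)$, and $(v,\operatorname{curl}B_A)_\Omega=-\tfrac12V(v)$.*
- **(c)** *$B_A=B_0$ and $\operatorname{curl}B_A=\mathbf 1_\Omega(v-A)$.*

**Theorem 2 (critical field).** *The functional $\mathcal E$ has a unique minimizer $B_*$ in $\mathcal C'$. If $(v_0,A_0)$ minimizes $\mathcal F$, then*

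$$
\operatorname{curl}v_0=0\ \text{in }\Omega\iff B_0=B_*\iff\|B_*\|_*\le\tfrac12 .
$$

For $C^1$ boundary and $A_{ex}\in H^1_{loc}$, these are Theorems 2 and 3 of Baldo, Jerrard, Orlandi and Soner [3]. Their condition **1** is (b), and their condition **2** is $B_A=B_0$. They write the last pairing in (b) as $\int_{\mathbb R^3}B_A\cdot d\bar v$, where $\bar v$ is any $L^2$ extension of $v$. This $H^1$–$H^{-1}$ pairing equals $(v,\operatorname{curl}B_A)_\Omega$ for every extension. Their Theorem 3 also records a consequence for Ginzburg–Landau minimizers, which we derive in Section 4.

### Previous proofs

The proof in [3] follows the duality approach that Brezis and Serfaty [6] introduced in two dimensions. It fixes the Coulomb gauge, computes a Legendre–Fenchel transform on a product space and applies an abstract duality theorem. It then uses elliptic regularity and approximation to identify the constraint. The critical field theorem takes a Hodge decomposition on $\Omega$, two further lemmas involving a second approximation argument and $L^p$ estimates for Newtonian potentials, and a comparison of several energy identities. An alternative form of the criterion is also proved in [3] by splitting the energy, again using the Hodge decomposition.

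Contreras and Peng [8] follow the same duality scheme for an anisotropic model. Athavale, Jerrard, Novaga and Orlandi [1] treat the scalar problems that arise under axial symmetry. Román [11] and Román, Sandier and Serfaty [12] obtain finer information about the Ginzburg–Landau functional near the critical field, which is a different question. The proof in [3] is the simplest earlier proof of Theorems 1 and 2 that I know.

### What is new

The contribution is the proof. We solve the obstacle problem first, by projection, and read off a pair $(v_0,A_0)$ from its solution. One identity, (5) below, shows that this pair minimizes $\mathcal F$ and identifies all minimizers. Theorem 2 then takes a few lines.

The proofs of Theorems 1 and 2 use no conjugate functions or duality theorem, no gauge fixing, no Hodge theory on $\Omega$ and no $L^p$ elliptic estimates. They use no result of [3]. They also weaken the hypotheses on $\Omega$ and $A_{ex}$, and show that (b) alone characterizes minimizers. Section 5 applies the method to condensates, and Section 6 answers a question raised in [3].

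The ingredients have precedents. Solving a total variation problem by projection goes back to Moreau [9] and Chambolle [7]. Identity (5) is of Prager–Synge type [10]; see [5] for other convex problems. Approximation by an inward deformation and mollification is used in [3]. Our deformation is a simple version of the "good directions" of Ball and Zarnescu [4] and needs no normal vector. We also mollify before deforming, so that only smooth fields are differentiated.

## 2. Preliminaries

We use three standard facts on the whole space. The first two follow from Plancherel's theorem.

- The space $H^1\cap\operatorname{curl}\dot H^1$ consists of all divergence-free $B\in H^1$, a potential being given by $\hat a=ik\times\hat B/|k|^2$. For such fields $\|B\|_{H^1}^2=\|B\|^2+\|\operatorname{curl}B\|^2$. In particular, $X$ is a closed subspace of $H^1$.
- If $\phi\in C_c^\infty$, then $\hat\phi_\sigma=\hat\phi-k(k\cdot\hat\phi)/|k|^2$ defines a divergence-free field $\phi_\sigma\in H^1$ with $\operatorname{curl}\phi_\sigma=\operatorname{curl}\phi$.
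- Since $C_c^\infty$ is dense in $\dot H^1$ and $\partial\Omega$ has measure zero,

$$
(\operatorname{curl}a,B)=(a,\operatorname{curl}B)_\Omega\qquad(a\in\dot H^1,\ B\in X). \tag{2}
$$

The sets $\mathcal C$ and $\mathcal C'$ are defined by testing against $H^1$ fields. The following lemma lets us test against $L^2$ fields.

**Lemma.** *If $v\in L^2(\Omega)$ and $V(v)<\infty$, there are $\alpha_t\in C_c^\infty(\mathbb R^3)$, for small $t>0$, such that $\alpha_t\to v$ in $L^2(\Omega)$ as $t\to0$ and $V(\alpha_t)\le(1+Ct)V(v)$.*

*Proof.* By the graph property, $\partial\Omega$ is covered by finitely many open sets $U_i$, with vectors $e_i$ such that $x+se_i\in\Omega$ for $x\in\overline\Omega\cap U_i$ and $0<s\le1$. Choose $0\le\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i>0$ on $\partial\Omega$, and put

$$
T_t(x)=x+t\sum_i\chi_i(x)e_i .
$$

For small $t$ this is a diffeomorphism of $\mathbb R^3$ with $DT_t=I+O(t)$.

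It maps $\overline\Omega$ into $\Omega$. To see this, start at $x\in\overline\Omega$ and add the nonzero terms $t\chi_i(x)e_i$ one at a time. The step along $e_i$ starts within $O(t)$ of $\operatorname{supp}\chi_i$, hence in $\overline\Omega\cap U_i$, and so ends in $\Omega$. If there is no step, then $x\in\Omega$ already.

Extend $v$ by zero. Let $w=\eta_\delta*v$ be a standard mollification with radius $0<\delta<\min\{t,\operatorname{dist}(T_t\overline\Omega,\partial\Omega)\}$, and set

$$
\alpha_t=T_t^*w:=(DT_t)^{\top}(w\circ T_t).
$$

The operators $T_t^*$ are uniformly bounded on $L^2(\mathbb R^3)$ and converge to the identity on the dense set $C_c$. They therefore converge strongly, and $\alpha_t\to v$ in $L^2$.

The chain rule, in the form $dT_t^*=T_t^*d$, gives

$$
\operatorname{curl}\alpha_t=(\det DT_t)\,(DT_t)^{-1}\,(\operatorname{curl}w)\circ T_t .
$$

By the choice of $\delta$, on $T_t\Omega$ the field $\operatorname{curl}w$ is the mollification of the measure $(\operatorname{curl}v)|_\Omega$. Changing variables,

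$$
V(\alpha_t)\le(1+Ct)\int_{T_t\Omega}|\operatorname{curl}w|\le(1+Ct)V(v).\qquad\square
$$

Note that $V(v)=0$ forces $V(\alpha_t)=0$. Inserting $\pm\alpha_t$ in the definitions of $\mathcal C$ and $\mathcal C'$, using (2) and letting $t\to0$, we obtain for every $v\in L^2(\Omega)$

$$
|(v,\operatorname{curl}B)_\Omega|\le\tfrac12V(v)\qquad\text{if }B\in\mathcal C, \tag{3}
$$

$$
(v,\operatorname{curl}B)_\Omega=0\qquad\text{if }B\in\mathcal C'\text{ and }V(v)=0. \tag{4}
$$

## 3. Proof of Theorem 1

**Step 1: complete the squares.** For admissible $(v,A)$ and $B\in\mathcal C$, put

$$
\Delta(v,A,B)=\mathcal F(v,A)+\mathcal E(B)-\tfrac12\|A_{ex}\|_\Omega^2 .
$$

By (2), $(B_A,B)=(A-A_{ex},\operatorname{curl}B)_\Omega$. Expanding the squares therefore gives

$$
\Delta=\tfrac12\|B_A-B\|^2+\tfrac12\|v-A-\operatorname{curl}B\|_\Omega^2+\Big[\tfrac12V(v)+(v,\operatorname{curl}B)_\Omega\Big]. \tag{5}
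$$

All three terms are nonnegative, the last by (3).

**Step 2: find a zero of $\Delta$.** On the Hilbert space $X$, the functional $\mathcal E$ is $\frac12\|B\|_{H^1}^2$ plus a continuous affine function. The sets $\mathcal C$ and $\mathcal C'$ are closed and convex and contain $0$. By the projection theorem, $\mathcal E$ has unique minimizers $B_0\in\mathcal C$ and $B_*\in\mathcal C'$.

Choose any $A_0\in A_{ex}+\dot H^1$ with $B_{A_0}=B_0$, and set $v_0=A_0+\operatorname{curl}B_0$ on $\Omega$. These are exactly the pairs satisfying (c). At $(v_0,A_0,B_0)$ the two squares in (5) vanish.

By (2), the derivative of $\mathcal E$ at $B_0$ in a direction $B\in X$ is

$$
\mathcal E'(B_0)B=(B_0,B)+(\operatorname{curl}B_0+A_{ex},\operatorname{curl}B)_\Omega=(v_0,\operatorname{curl}B)_\Omega. \tag{6}
$$

Minimality of $B_0$ thus gives

$$
(v_0,\operatorname{curl}B_0)_\Omega\le(v_0,\operatorname{curl}B)_\Omega\qquad\text{for all }B\in\mathcal C .
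$$

Take $B=-\frac12\phi_\sigma$ with $\phi\in C_c^\infty(\Omega)$ and $|\phi|\le1$. This field belongs to $\mathcal C$, since its curl is supported in $\Omega$ and $(B,\operatorname{curl}\alpha)=-\frac12(\phi,\operatorname{curl}\alpha)\le\frac12V(\alpha)$. Taking the infimum over $\phi$ and using (1), we get

$$
(v_0,\operatorname{curl}B_0)_\Omega\le-\tfrac12V(v_0).
$$

So the bracket in (5) also vanishes, and $\Delta(v_0,A_0,B_0)=0$.

**Step 3: conclude.** The minimum of $\Delta$ is zero, and $\Delta$ is a function of $(v,A)$ plus a function of $B$. Hence

$$
\Delta(v,A,B)=0\iff (v,A)\text{ minimizes }\mathcal F\text{ and }B=B_0 .
$$

By Step 2, (c) implies (a), and minimizers exist. If (a) holds, all three terms of (5) vanish at $(v,A,B_0)$, which gives both (b) and (c). If (b) holds, all three terms vanish at $(v,A,B_A)$, which gives (a). $\square$

By (c), all minimizers have the same vorticity:

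$$
\operatorname{curl}v_0=\operatorname{curl}\operatorname{curl}B_0+B_0+\operatorname{curl}A_{ex}\qquad\text{in }\mathcal D'(\Omega). \tag{7}
$$

## 4. Proof of Theorem 2

Existence and uniqueness of $B_*$ were shown in Step 2. Since $\mathcal C\subset\mathcal C'\subset X$, we have $B_0=B_*$ if and only if $B_*\in\mathcal C$, that is, $\|B_*\|_*\le\frac12$.

Since $\mathcal C'$ is a linear space, (6) shows that $B_0=B_*$ if and only if

$$
(v_0,\operatorname{curl}B)_\Omega=0\qquad\text{for all }B\in\mathcal C'.
$$

If $V(v_0)=0$, this holds by (4). Conversely, if it holds, take $B=B_0$; then (b) gives $V(v_0)=0$. $\square$

**The consequence for Ginzburg–Landau minimizers.** Let $\Omega$ be Lipschitz, and let $\dot H^1_*$ be the divergence-free subspace of $\dot H^1$. Suppose that $A_{ex}\in H^1_{loc}$ and that $|\log\varepsilon|^{-1}A_{\varepsilon,ex}-A_{ex}\to0$ in $\dot H^1_*$. Let $(u_\varepsilon,A_\varepsilon)$ minimize

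$$
\int_\Omega\Big(\tfrac12|\nabla u-iAu|^2+\tfrac1{4\varepsilon^2}(1-|u|^2)^2\Big)+\tfrac12\|\operatorname{curl}(A-A_{\varepsilon,ex})\|^2
$$

over $H^1(\Omega;\mathbb C)\times(A_{\varepsilon,ex}+\dot H^1_*)$. Comparison with $(1,A_{\varepsilon,ex})$ shows that the minimum is $O(|\log\varepsilon|^2)$. Put $Ju=\frac12\operatorname{curl}\operatorname{Im}(\bar u\nabla u)$.

As in [3], the link to $\mathcal F$ is the compactness and $\Gamma$-convergence theorem of the earlier paper [2, Theorem 4]. It implies that every sequence $\varepsilon\to0$ has a subsequence along which

$$
|\log\varepsilon|^{-1}Ju_\varepsilon\to\tfrac12\operatorname{curl}v_0\quad\text{in }W^{-1,p}(\Omega),\quad p<\tfrac32,
$$

where $(v_0,A_0)$ is some minimizer of $\mathcal F$. The gauge-invariant vorticity $J_Au=Ju+\frac12\operatorname{curl}((1-|u|^2)A)$ has the same rescaled limit, because

$$
\|(1-|u_\varepsilon|^2)A_\varepsilon\|_{L^{3/2}(\Omega)}\le\|1-|u_\varepsilon|^2\|_\Omega\,\|A_\varepsilon\|_{L^6(\Omega)}=O(\varepsilon|\log\varepsilon|^2).
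$$

By (7), the limit does not depend on the subsequence. Theorem 2 now shows that $|\log\varepsilon|^{-1}J_{A_\varepsilon}u_\varepsilon\to0$ in $W^{-1,p}$, $p<\frac32$, if and only if $\|B_*\|_*\le\frac12$. This is the last assertion of [3, Theorem 3].

## 5. The same proof for condensates

We adopt the standing assumptions of [3, §1.2]. The trapping potential $W$ is smooth and tends to $+\infty$ at infinity, $\lambda$ is a regular value of $W$, $\rho=(\lambda-W)^+$ and $\Omega=\{\rho>0\}$. Let $L^2_\rho=L^2(\Omega,\rho\,dx)$, with inner product $(\cdot,\cdot)_\rho$. The weighted vorticity $V_\rho(v)=\int_\Omega\rho\,|\operatorname{curl}v|$ is given by (1) with $|\phi|\le\rho$ in place of $|\phi|\le1$. For $\Phi\in L^2_\rho$, put

$$
\mathcal G(v)=\tfrac12\|v\|_\rho^2-(v,\Phi)_\rho+\tfrac12V_\rho(v).
$$

**The Lemma holds for $L^2_\rho$ and $V_\rho$, with $\alpha_t\in C^\infty(\overline\Omega)$.** Choose $U_i$ and $e_i$ so that $W$ strictly decreases along the segments $x+se_i$. Then $\rho\le\rho\circ T_t$ on $\Omega$, so

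$$
\|T_t^*f\|_\rho^2\le C\int_{T_t\Omega}\rho|f|^2 .
$$

As before, $T_t^*\to I$ strongly on $L^2_\rho$. For small $\delta$, the field $w=\eta_\delta*v$ is defined near the compact set $T_t\overline\Omega\subset\Omega$. Take $\delta$ so small that $\int_{T_t\Omega}\rho|w-v|^2\le t$, and that $\rho(x)\le(1+t)\rho(y)$ whenever $x\in T_t\Omega$ and $|x-y|\le\delta$. Then $\alpha_t=T_t^*w\to v$ in $L^2_\rho$, and

$$
V_\rho(\alpha_t)\le(1+Ct)\int_{T_t\Omega}\rho\,|\operatorname{curl}w|\le(1+Ct)(1+t)V_\rho(v).
$$

In particular, the closed subspace $Z=\{v\in L^2_\rho:\operatorname{curl}v=0\}$ is the closure of its smooth elements, so it is the space $(\ker d)_\rho$ of [3]. Let $P$ be the orthogonal projection onto $Z$.

The theorem in [3] is phrased in terms of potentials in $H^1_N=\{\beta\in H^1(\Omega):\beta\times\nu=0\text{ on }\partial\Omega\}$, where $\nu$ is the unit normal. To match this phrasing we quote a classical fact [13, §2.4]: on a smooth bounded domain, an $L^2$ field orthogonal to all curl-free $L^2$ fields is the curl of an element of $H^1_N$. Applied to $\rho q$, it shows that each $q\in Z^\perp$ equals $\rho^{-1}\operatorname{curl}\beta$ for some $\beta\in H^1_N$. Fix $\beta_\Phi\in H^1_N$ with $\rho^{-1}\operatorname{curl}\beta_\Phi=\Phi-P\Phi$, and put

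$$
\|\beta\|_{\rho*}=\sup\{(\beta,\operatorname{curl}w)_\Omega:\ w\in C^\infty(\overline\Omega),\ V_\rho(w)\le1\}.
$$

**Theorem 3** ([3, Theorem 5]). *The integral $\int_\Omega|\operatorname{curl}\beta|^2/\rho$ attains its minimum on*

$$
\mathcal B=\{\beta\in H^1_N:\ \rho^{-1}\operatorname{curl}\beta\in L^2_\rho,\ \|\beta-\beta_\Phi\|_{\rho*}\le\tfrac12\}.
$$

*For any minimizer $\beta_0$, the field $v_0=P\Phi+\rho^{-1}\operatorname{curl}\beta_0$ is the unique minimizer of $\mathcal G$ in $L^2_\rho$, and*

$$
\int_\Omega\operatorname{curl}(\beta_\Phi-\beta_0)\cdot v_0=\tfrac12V_\rho(v_0). \tag{8}
$$

*Moreover, $\operatorname{curl}v_0=0$ if and only if $\|\beta_\Phi\|_{\rho*}\le\frac12$.*

The left side of (8) is the pairing written $\int_\Omega(\beta_\Phi-\beta_0)\cdot dv_0$ in [3].

*Proof.* Consider the closed convex set

$$
K=\{q\in L^2_\rho:\ (q,w)_\rho\le\tfrac12V_\rho(w)\text{ for all }w\in C^\infty(\overline\Omega)\}.
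$$

By the weighted Lemma, its defining inequality holds for all $w\in L^2_\rho$. In particular, $K\subset Z^\perp$. Integration by parts then shows that $\beta\mapsto q=\rho^{-1}\operatorname{curl}(\beta_\Phi-\beta)$ maps $\mathcal B$ onto $K$. Under this map,

$$
\int_\Omega|\operatorname{curl}\beta|^2/\rho=\|\Phi-P\Phi-q\|_\rho^2=\|\Phi-q\|_\rho^2-\|P\Phi\|_\rho^2 .
$$

So the minimizers $\beta_0$ are the preimages of the point $q_0\in K$ nearest to $\Phi$, which is also the point nearest to $\Phi-P\Phi$. Moreover, $v_0=\Phi-q_0$.

Test the projection inequality $(v_0,q)_\rho\le(v_0,q_0)_\rho$ with $q=(2\rho)^{-1}\operatorname{curl}\phi\in K$, where $\phi\in C_c^\infty(\Omega)$ and $|\phi|\le\rho$. This gives $\frac12V_\rho(v_0)\le(v_0,q_0)_\rho$. Equality holds because $q_0\in K$, which proves (8).

Completing the square,

$$
\mathcal G(v)+\tfrac12\|v_0\|_\rho^2=\tfrac12\|v-v_0\|_\rho^2+\Big[\tfrac12V_\rho(v)-(q_0,v)_\rho\Big].
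$$

The bracket is nonnegative and vanishes at $v_0$, so $v_0$ is the unique minimizer.

Finally, $v_0\in Z$ if and only if $q_0=\Phi-P\Phi$. This holds exactly when $\Phi-P\Phi\in K$, that is, when $\|\beta_\Phi\|_{\rho*}\le\frac12$. $\square$

## 6. Two remarks

We return to the setting of Theorems 1 and 2.

**Inequality (3) cannot be avoided.** It is itself a consequence of Theorem 1. Given $B=\operatorname{curl}a\in\mathcal C$, choose $A_{ex}=-a-\operatorname{curl}B$ and $A=A_{ex}+a$. Then $\mathcal E'(B)=0$ on $X$, so $(0,A)$ satisfies (c). Hence, for $V(v)<\infty$ and all real $s$,

$$
0\le\mathcal F(sv,A)-\mathcal F(0,A)=\tfrac{|s|}2V(v)+s(v,\operatorname{curl}B)_\Omega+\tfrac{s^2}2\|v\|_\Omega^2 .
$$

Dividing by $|s|$ and letting $s\to0^\pm$ gives (3).

**The space $\mathcal C'$ cannot be replaced by $X$ in the definition of $B_*$.** Remark 3 of [3] asks whether the minimizer of $\mathcal E$ on $X$ (there called $\mathcal C''$) equals $B_*$ when $\Omega$ is not simply connected. In general it does not.

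Use cylindrical coordinates $(r,\theta,z)$. Let $\Omega$ be a solid torus of revolution about the $z$-axis, and let $A_{ex}\in C_c^\infty$ equal $e_\theta/r$ near $\overline\Omega$. Then $V(A_{ex})=0$, so the linear part of $\mathcal E$ vanishes on $\mathcal C'$ and $B_*=0$.

Now let $j=g(r,z)e_\theta\in C_c^\infty(\Omega)$ with $g\ge0$ and $g\not\equiv0$. This field is divergence-free. Since $|k|^{-1}\in L^2_{loc}(\mathbb R^3)$, the formula $\hat B=ik\times\hat j/|k|^2$ defines $B\in X$ with $\operatorname{curl}B=j$. We have $\mathcal E'(0)B=\int_\Omega g/r>0$, so $0$ does not minimize $\mathcal E$ on $X$.
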